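\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{notation}{Notation}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}

\title{The exact universal rate of functional quantization\\ under mean regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case $L^r(\Prob)$-quantization error in $L^p([0,1])$ of processes whose increments satisfy $\|X_t-X_s\|_\rho\le\varphi(|t-s|)$. The result covers all $0<r<\rho<\infty$, all $0<p\le\infty$ and every modulus $\varphi$, with upper and lower bounds that match up to constants independent of $\varphi$ and of the codebook size $N$. The rate is $\varphi(1/\log N)$ whenever $p\le\rho$, and also when $\varphi$ varies regularly with index larger than $1/\rho-1/p$. This improves a theorem of Luschgy and Pag\`es and answers their question about large $p$. In general the rate is an explicit integral transform of $\varphi$, which has three different finite regimes at the critical index. We also characterize the processes for which the rate persists at $r=\rho$.
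\end{abstract}

\noindent\textit{AMS subject classifications.} 60G17, 60E99, 41A46, 94A29.\\
\textit{Key words.} Functional quantization, mean regularity, tree approximation, metric entropy.

\section{Introduction}

This paper determines how fast a process can be quantized when only a moment bound on its increments is known.

We begin with the definition. Let $X=(X_t)_{t\in[0,1]}$ be a real bimeasurable process and let $|\cdot|_p$ be the (quasi-)norm of $L^p=L^p([0,1],dt)$, $0<p\le\infty$. To quantize $X$ is to replace each path by a nearest element of a finite deterministic set $\alpha\subset L^p$, the \emph{codebook}. The least $L^r(\Prob)$-error achievable with $N$ codewords is
\[
e_{N,r}(X,L^p)=\inf_{\card\alpha\le N}\Bigl(\E\min_{a\in\alpha}|X-a|_p^r\Bigr)^{1/r}\in[0,\infty].
\]
In finite dimension the analogous quantity typically decays like a power of $N$ (see \cite{GL}). For processes the usual scale is logarithmic: fractional Brownian motion of index $H$ has an error of order $(\log N)^{-H}$ (see \cite{LP04,DS}). A general reference is \cite{LP23}.

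Luschgy and Pag\`es \cite[Theorem 1]{LP08} showed that an upper bound of this kind follows from mean regularity alone. Suppose that $X_0\in L^\rho(\Prob)$ and
\begin{equation}\label{reg}
\|X_t-X_s\|_\rho\le\varphi(t-s),\qquad 0\le s<t\le1,
\end{equation}
where $\varphi$ varies regularly at $0$ with index $b\ge0$. For $\rho<1$ they assume c\`adl\`ag paths and the stronger condition
\begin{equation}\label{regmax}
\Bigl\|\sup_{t\le s\le(t+h)\wedge1}|X_s-X_t|\Bigr\|_\rho\le\varphi(h),\qquad t\in[0,1],\ h\in(0,1].
\end{equation}
For $r,p<\rho$ and $b>0$, they prove $e_{N,r}(X,L^p)=O(\varphi(1/\log N))$. For $b=0$ they need a Dini condition and obtain a larger bound. For $p\ge\rho>r$ and $b>1/r-1/p$, they state in a remark that
\begin{equation}\label{old}
e_{N,r}(X,L^p)=O\bigl(\varphi(1/\log N)(\log N)^{1/r-1/p}\bigr),
\end{equation}
and they leave open whether this is the best universal rate.

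Large exponents $p$ have been treated for particular families of processes. Aurzada and Dereich \cite{AD} deal with L\'evy processes for $1\le p<\infty$. Dereich \cite{Der} studies diffusions in the supremum norm. He and Yuan \cite{HY} recently obtained the rate $(\log N)^{-1/2}$ in that norm for It\^o processes whose coefficients have a sufficiently integrable supremum in time. These proofs use independent increments or martingale structure. A general tool is \cite[Lemma 2.1]{Der}, which turns entropy numbers of an embedding into quantization bounds. For $\varphi(t)=t^b$, $\rho,p\ge1$ and $b>1/\rho-1/p$, it can be combined with the entropy estimates of \cite{BS} to give $O((\log N)^{-b+\varepsilon})$.

We find the exact order of the largest error compatible with \eqref{reg}, for all $\rho$, $p$, $r<\rho$ and $\varphi$ (Theorem~\ref{main}). We do the same for \eqref{regmax} with $\rho\le1$ (Theorem~\ref{mainstar}). In particular:
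\begin{itemize}
\item For $p\le\rho$ the rate is $\varphi(1/\log N)$. Regular variation, the Dini condition and the supremum in \eqref{regmax} are all unnecessary.
\item For $p>\rho$, including $p=\infty$, the rate is still $\varphi(1/\log N)$ as soon as $b>1/\rho-1/p$. So the extra factor in \eqref{old} can be removed, and on a larger range of $b$.
\item At the critical index $b=1/\rho-1/p$ the rate changes. It is then governed by $\varphi$ on time scales much finer than $1/\log N$.
\end{itemize}
The rates cannot be improved even if the constant is allowed to depend on the process (Proposition~\ref{single}). At $r=\rho$, the only obstruction is the quantization of the real variable $|X|_p$ (Theorem~\ref{end}). We do not identify sharp constants.

The upper bounds use dyadic trees adapted to the path, in place of the product quantizers of \cite{LP08}. This kind of coding goes back to Birman and Solomyak \cite{BS}; see also \cite{CDDD} and, for quantization, \cite{HY}. A threshold depending on the depth was used by Lifshits \cite{Lif} for critical summation operators. Taking a union of rescaled codebooks is an idea from \cite{Der}. The lower bounds combine sparse configurations, familiar from Sch\"utt's theorem and limiting embeddings \cite{Sch,EN}, with the classical device of shifting a periodic function at random. In addition, the scale of the configuration is chosen at random, which is what makes the bounds match. The integral tests that decide whether our rate is finite belong to the theory of sample path regularity (see \cite{Ibr73,Ibr83,HK}), and we claim no novelty for them.

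Section~\ref{sec:main} states and proves the two main theorems. Section~\ref{sec:appl} contains examples. Section~\ref{sec:further} deals with individual processes and with the case $r=\rho$.

\begin{notation}\leavevmode
\begin{itemize}
\item $\|\cdot\|_r$ is the $L^r(\Prob)$-(quasi-)norm, $[x]$ is the integer part of $x$, and $\dist(f,\alpha)=\min_{a\in\alpha}|f-a|_p$. We also use $\dist$ and $e_{N,r}(\cdot,\mathbb R)$ on the real line.
\item $\kappa=\rho\wedge1$, $\theta=1/\rho-1/p$ and $\gamma=\rho\theta=1-\rho/p$. Thus $\|\cdot\|_\rho^\kappa$ is subadditive.
\item Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\rho,r,p$, and $A\asymp B$ means $cB\le A\le CB$ in $[0,\infty]$. The constants in $\approx$ and $O(\cdot)$ may also depend on $\varphi$ and $X$.
\item $\D_j$ is the set of intervals $[k2^{-j},(k+1)2^{-j})\subset[0,1)$, said to be of level $j$. A \emph{tree} is a finite set of dyadic intervals that contains the parent of each of its elements of positive level.
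\end{itemize}
\end{notation}

\section{Mean regularity and quantization error: the exact rate}\label{sec:main}

\subsection{Assumptions and main results}

Let $0<\rho<\infty$. A \emph{$\rho$-modulus} is a nondecreasing function $\varphi:(0,1]\to(0,\infty)$ such that $\varphi(0+)=0$ and $\varphi(t)^\kappa/t$ is nonincreasing. It satisfies
\begin{equation}\label{mod}
\varphi(s)^\kappa\min(1,h/s)\le\varphi(h)^\kappa,\qquad s,h\in(0,1].
\end{equation}

This is only a standard normalization. Given any nondecreasing $\varphi\ge0$ with $\varphi(0+)=0$, put
\[
\varphi_*(t)=\inf_{\lambda\ge1}\lambda^{1/\kappa}\varphi(t/\lambda)\le\varphi(t).
\]
Then $\varphi_*$ is either zero or a $\rho$-modulus. Cutting an interval into $\lceil\lambda\rceil\le2\lambda$ equal parts shows that \eqref{reg} for $\varphi$ implies \eqref{reg} for $2^{1/\kappa}\varphi_*$, and likewise for \eqref{regmax}. If $\varphi_*=0$, the process is constant in time.

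Let $\K_\rho(\varphi)$ be the class of bimeasurable processes, on arbitrary probability spaces, that satisfy \eqref{reg} and $\|X_0\|_\rho\le\varphi(1)$. For $\rho\le1$, let $\K^*_\rho(\varphi)$ consist of its c\`adl\`ag members that satisfy \eqref{regmax}. We distinguish four ranges:
\[
\text{(I) }p\le\rho;\qquad\text{(II) }\rho<p<\infty;\qquad
\text{(III) }p=\infty,\ \rho>1;\qquad\text{(IV) }p=\infty,\ \rho\le1.
\]
Set $q=\rho$ in range (II), $q=1$ in range (III), and in both
\[
\Psi(\delta)=\Bigl(\int_0^\delta\bigl(t^{-\theta}\varphi(t)\bigr)^q\,\frac{dt}t\Bigr)^{1/q}.
\]

\begin{theorem}\label{main}
Let $0<r<\rho<\infty$ and $0<p\le\infty$. For every $\rho$-modulus $\varphi$ and every $N\ge3$,
\[
\sup_{X\in\K_\rho(\varphi)}e_{N,r}(X,L^p)\asymp\Phi(1/\log N),
\]
with constants depending only on $\rho,r,p$, where
\[
\Phi(\delta)=
\begin{cases}
\varphi(\delta)&\text{in range (I)},\\[3pt]
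\displaystyle\Bigl(\int_0^1\Psi\bigl(\delta\,2^{-u/\delta}\bigr)^\rho\,u^{-\rho/p}\,du\Bigr)^{1/\rho}&\text{in ranges (II) and (III)},\\[9pt]
\sup_{0<t\le1}t^{-1/\rho}\varphi(t)&\text{in range (IV)}.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{mainstar}
If moreover $\rho\le1$, then
\[
\sup_{X\in\K^*_\rho(\varphi)}e_{N,r}(X,L^p)\asymp\Phi^*(1/\log N),
\]
where $\Phi^*=\varphi$ in range (I), $\Phi^*\equiv\varphi(1)$ in range (IV), and in range (II)
\[
\Phi^*(\delta)=\Bigl(\int_0^1\min\bigl\{\varphi(\delta u)^\rho,\,u\varphi(1)^\rho\bigr\}\,u^{\rho/p-2}\,du\Bigr)^{1/\rho}.
\]
\end{theorem}

\begin{remarks}
\emph{On the codebooks.} Each upper bound is attained by a single codebook for the whole class. It consists of step functions and depends on $\varphi$ only through a scalar factor.

\emph{On finiteness.} In ranges (II) and (III), $\Phi$ is finite if and only if $\Psi(1)<\infty$, and then $\Phi(0+)=0$. In range (IV) the worst-case error does not tend to zero.

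\emph{On the setting.} An interval $[0,T]$ is handled by a linear time change. An $\mathbb R^d$-valued process is handled by using $[N^{1/d}]$ codewords for each coordinate.
\end{remarks}

We prove both theorems together. From now on, $(\K,R)$ stands for $(\K_\rho(\varphi),\Phi)$, the \emph{plain case}, or for $(\K^*_\rho(\varphi),\Phi^*)$, the \emph{starred case}.

\subsection{Dyadic form of the rate}

Throughout, $n=2^J$ with $J\ge0$ an integer; eventually $n$ will be of order $\log N$. Put
\[
\varphi_j=\varphi(2^{-j}),\qquad a_j=2^{j\theta}\varphi_j.
\]
Then $\varphi_{j+1}\le\varphi_j\le2^{1/\kappa}\varphi_{j+1}$. In ranges (II) and (III), put $A_j=(\sum_{i\ge j}a_i^q)^{1/q}$. In range (II), define weights $w_j$, $j>J$, and a last level $J^*$ by
\[
\begin{array}{lll}
w_j=\min\{1,(j-J)/n\},&J^*=\infty&\text{in the plain case},\\[2pt]
w_j=1/n,&J^*=\sup\{j:2^j\varphi_j^\rho\le2n\varphi_0^\rho\}&\text{in the starred case}.
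\end{array}
\]
In the starred case $2^j\varphi_j^\rho$ is nondecreasing and $J^*\ge J+1$. Since $\varphi_{J^*+1}\le\varphi_{J^*}$, we also have
\begin{equation}\label{last}
n\varphi_0^\rho\le2^{J^*}\varphi_{J^*}^\rho\qquad\text{if }J^*<\infty.
\end{equation}

\begin{lemma}\label{dyadic}
\textup{(a)} If $1\le\lambda\le1/\delta$, then $R(\delta)\le R(\lambda\delta)\le\lambda^{1/\kappa}R(\delta)$.

\textup{(b)} In range (II), $R(1/n)^\rho\asymp\sum_{J<j\le J^*}w_j^\gamma a_j^\rho$.

\textup{(c)} In range (III), $R(1/n)^\rho\asymp n^{-1}\sum_{i=1}^nA_{J+i}^\rho$.

\textup{(d)} In all ranges, $\varphi_J\le CR(1/n)$.
\end{lemma}

\begin{proof}
(a) Monotonicity is clear. The second inequality is immediate from \eqref{mod}, except for $\Phi$ in ranges (II) and (III). There $\Psi(\lambda t)\le\lambda^{1/\kappa-\theta}\Psi(t)$, and the substitution $u=\lambda v$ gives
\[
\Phi(\lambda\delta)^\rho=\lambda^\gamma\int_0^{1/\lambda}\Psi(\lambda\delta2^{-v/\delta})^\rho v^{\gamma-1}\,dv\le\lambda^{\rho/\kappa}\Phi(\delta)^\rho.
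\]

(b), (c) We have $\Psi\asymp A_j$ on $[2^{-j},2^{1-j}]$. Splitting the integral at the points $u=i/n$ yields
\[
\Phi(1/n)^\rho\asymp\sum_{i=1}^nA_{J+i}^\rho\,\frac{i^\gamma-(i-1)^\gamma}{n^\gamma}.
\]
For $\gamma=1$ this is (c). For $q=\rho$, exchanging the sums gives (b) in the plain case. In the starred case, split the integral at the points $u=n2^{-j}$:
\[
\Phi^*(1/n)^\rho\asymp\sum_{j>J}\min\{\varphi_j^\rho,\,2n2^{-j}\varphi_0^\rho\}\,(n2^{-j})^{-\gamma}.
\]
The terms with $j\le J^*$ equal $n^{-\gamma}a_j^\rho$. The others add up to at most $C\varphi_0^\rho(n2^{-J^*})^{1-\gamma}$, which is at most $Cn^{-\gamma}a_{J^*}^\rho$ by \eqref{last}.

(d) In (b) and (c), keep only the contribution $n^{-\gamma}a_{J+1}^\rho\asymp\varphi_J^\rho$. The other ranges are obvious.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

In this subsection we assume $R(1)<\infty$, since otherwise $R\equiv\infty$. We use two counting facts. A tree with $k$ elements is determined by the $2k+1$ binary decisions of a depth-first search, so
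\begin{equation}\label{trees}
\card\{\text{trees with at most $m$ elements}\}\le4^{m+1}.
\end{equation}
Also, for every $m\ge1$,
\begin{equation}\label{lattice}
\card\Bigl\{k\in\mathbb Z^m:\sum_i|k_i|^\rho\le s\Bigr\}\le e^s\Bigl(\sum_{l\in\mathbb Z}e^{-|l|^\rho}\Bigr)^m\le e^{s+Cm}.
\end{equation}

The first step quantizes the path up to a scale factor.

\begin{proposition}\label{shape}
There is a set $\beta_n$ of at most $e^{Cn}$ step functions, independent of $\varphi$, with the following property. For each $X\in\K$ there is a random variable $Z\ge0$ such that $\|Z\|_\rho\le CR(1/n)$ and, almost surely,
\[
\dist(X,\lambda\beta_n)\le C\lambda\qquad\text{for all }\lambda>Z.
\]
\end{proposition}

\begin{proof}
Let $S_jX(t)=X_{2^{-j}[2^jt]}$ for $t\in[0,1)$. By Fubini's theorem,
\begin{equation}\label{sample}
\E|X-S_jX|_\rho^\rho\le\varphi_j^\rho.
\end{equation}
So along a deterministic subsequence $(j_k)$, almost surely, $S_{j_k}X\to X$ almost everywhere. On that event, for every $p\le\infty$,
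\begin{equation}\label{fatou}
|X-f|_p\le\liminf_k|S_{j_k}X-f|_p\qquad\text{for all }f\in L^p.
\end{equation}

We first code $S_JX$. Put
\[
Z_0^\rho=2^{-n\rho}|X_0|^\rho+\frac1n\sum_{k=1}^{n-1}|X_{k/n}-X_{(k-1)/n}|^\rho.
\]
Since $\varphi_0\le n^{1/\kappa}\varphi_J$, we have $\|Z_0\|_\rho\le C\varphi_J$. For $\lambda>Z_0$, consider the integer-valued function $g=[S_JX/\lambda]$. It satisfies $|g(0)|\le2^n$, and the $\rho$th powers of its absolute jumps add up to at most $Cn$. By \eqref{lattice}, $g$ lies in a fixed set of at most $e^{Cn}$ functions. Moreover,
\begin{equation}\label{coarse}
|S_JX-\lambda g|_\infty\le\lambda.
\end{equation}

\smallskip
\textsc{Case 1} ($p\le\rho$). Take $Z=Z_0+|X-S_JX|_\rho$ and let $\beta_n$ be the set of possible $g$. Conclude by \eqref{sample}, \eqref{coarse} and Lemma~\ref{dyadic}(d).

\smallskip
\textsc{Case 2} ($\rho<p<\infty$). Here $j$ ranges over the integers with $J<j\le J^*$. Write
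\[
S_jX-S_{j-1}X=\sum_{I\in\D_j}c_I\one_I.
\]
Each $c_I$ is zero or an increment of $X$ between two points of the parent of $I$ at distance $2^{-j}$. In the plain case let $\bar c_I=|c_I|$. In the starred case let $\bar c_I$ be the oscillation of $X$ on the parent of $I$. In both cases $|c_I|\le\bar c_I$ and $\|\bar c_I\|_\rho\le C\varphi_j$. Put
\[
h_j=(2^jw_j)^{1/p},\qquad Z_1^\rho=\sum_j\sum_{I\in\D_j}w_j(\bar c_I/h_j)^\rho.
\]
Then $h_{j+1}\ge2^{1/p}h_j$ and $\E Z_1^\rho\le C\sum_jw_j^\gamma a_j^\rho$.

Let $Z_2=0$ if $J^*=\infty$, and $Z_2=|X-S_{J^*}X|_p$ otherwise. In the latter situation we are in the starred case, so $\E\sup_t|X_t|^\rho\le2\varphi_0^\rho$. The bound $|f|_p^\rho\le|f|_\infty^{\rho\gamma}|f|_\rho^{\rho(1-\gamma)}$, H\"older's inequality, \eqref{sample} and \eqref{last} give
\[
\E Z_2^\rho\le C\varphi_0^{\rho\gamma}\varphi_{J^*}^{\rho(1-\gamma)}\le Cn^{-\gamma}a_{J^*}^\rho.
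\]
By Lemma~\ref{dyadic}, the variable $Z=Z_0+Z_1+Z_2$ satisfies $\|Z\|_\rho\le CR(1/n)$.

Fix a path and $\lambda>Z$. For $I\in\D_j$ let $u_I=\bar c_I/(\lambda h_j)$, so that
\begin{equation}\label{budget}
\sum_j\sum_{I\in\D_j}w_ju_I^\rho<1.
\end{equation}
Let $k_I$ be the integer obtained by rounding $c_I/(\lambda h_j)$ toward zero, and set
\[
f=\sum_j\sum_{I\in\D_j}k_Ih_j\one_I.
\]

\emph{Number of possible $f$.} The $k_I$ vanish outside $\mathcal S=\{I:u_I\ge1\}$. We claim that the smallest tree containing $\mathcal S$ has fewer than $n$ elements of level greater than $J$.

In the plain case, \eqref{budget} forces $w_j<1$ for every $I\in\mathcal S\cap\D_j$. Such an $I$ has $j-J=nw_j$ ancestors of level greater than $J$, itself included. Summing over $\mathcal S$ and using \eqref{budget} proves the claim. In the starred case, \eqref{budget} gives $\card\mathcal S<n$. Moreover, $u_I$ does not decrease when an interval of level greater than $J+1$ is replaced by its parent. So $\mathcal S$ already contains all these ancestors, and the claim follows.

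The whole tree thus has fewer than $3n$ elements. Since $w_j\ge1/n$, we also have $\sum_I|k_I|^\rho\le n$. By \eqref{trees} and \eqref{lattice}, the function $g+f$ lies in a set $\beta_n$ of at most $e^{Cn}$ functions, which does not depend on $\varphi$.

\emph{Error.} Define $M\ge0$ by
\[
M(t)^p=\sum_j\sum_{I\in\D_j}h_j^pu_I^\rho\one_I(t).
\]
By \eqref{budget}, $|M|_p\le1$. If $t\in I\in\D_j$, then
\[
|c_I-\lambda h_jk_I|\le\lambda h_j\min(1,u_I)\le\lambda h_j\min\bigl\{1,(M(t)/h_j)^{p/\rho}\bigr\}.
\]
As in Hedberg's argument \cite{Hed}, we sum separately over $h_j\le M(t)$ and over $h_j>M(t)$. Since $h_{j+1}\ge2^{1/p}h_j$ and $p>\rho$, both sums are at most $C\lambda M(t)$. Hence
\[
|S_lX-S_JX-\lambda f|_p\le C\lambda
\]
for every finite $l\in(J,J^*]$ such that $\mathcal S$ has no element of level greater than $l$. If $J^*<\infty$, take $l=J^*$ and use $Z_2<\lambda$. Otherwise use \eqref{fatou}. Together with \eqref{coarse}, this gives $|X-\lambda(g+f)|_p\le C\lambda$.

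\smallskip
\textsc{Case 3} ($p=\infty$, $\rho>1$). Here $A_0<\infty$. For $I\in\D_j$ and $i\ge j$, let $\xi_i(I)$ be the largest absolute increment of $X$ over an interval of level $i$ contained in $I$. Then $\|\xi_i(I)\|_\rho\le2^{(i-j)/\rho}\varphi_i$. In particular, $\sum_i\xi_i([0,1))<\infty$ almost surely. By dyadic chaining, $X$ has a continuous modification. It defines almost surely the same element of $L^\infty$, so we work with it. Its oscillation $o_I$ on the closure of $I$ is at most $2\sum_{i\ge j}\xi_i(I)$. Therefore
\[
\|o_I\|_\rho\le2^{1-j/\rho}A_j.
\]
Put
\[
Z^\rho=2^{-n\rho}|X_0|^\rho+\frac1n\sum_{j=J+1}^{J+n}\sum_{I\in\D_j}o_I^\rho.
\]
Lemma~\ref{dyadic}(c) and (d) give $\|Z\|_\rho\le CR(1/n)$.

For $\lambda>Z$, the set $\mathcal T=\{I:o_I>\lambda\}$ contains the parents of its elements. It has fewer than $n$ elements in the $n$ levels $J+1,\dots,J+n$. So it misses one of these levels, and hence all later ones. Thus $\mathcal T$ is a tree with fewer than $3n$ elements.

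The maximal dyadic intervals outside $\mathcal T$ partition $[0,1)$ into at most $3n$ cells. On a cell with left endpoint $s$, let $f=[X_s/\lambda]$. Then $|X-\lambda f|_\infty\le2\lambda$. Also $|f(0)|\le2^n$, and the values of $f$ on adjacent cells differ by at most $1$. By \eqref{trees}, there are at most $e^{Cn}$ such functions.

\smallskip
\textsc{Case 4} ($p=\infty$, $\rho\le1$). Take $\beta_n=\{0\}$ and $Z=|X|_\infty$. In the starred case $\E Z^\rho\le2\varphi(1)^\rho$. In the plain case, subadditivity of $x\mapsto x^\rho$ gives
\[
\E|S_jX|_\infty^\rho\le\varphi_0^\rho+2^j\varphi_j^\rho\le2\Phi(1)^\rho.
\]
We conclude by \eqref{fatou} and Fatou's lemma.
\end{proof}

The second step reduces the choice of the scale factor to a scalar quantization of $|X|_p$.

\begin{proposition}\label{gain}
For each finite nonempty $\Gamma\subset\mathbb R$ there is a codebook $\alpha$, with $\card\alpha\le e^{Cn}\card\Gamma$, such that for all $X\in\K$ and $0<r\le\rho$,
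\[
\|\dist(X,\alpha)\|_r\le CR(1/n)+C\,\bigl\|\dist(|X|_p,\Gamma)\bigr\|_r.
\]
Moreover,
\begin{equation}\label{moment}
\bigl\||X|_p\bigr\|_\rho\le CR(1)\le Cn^{1/\kappa}R(1/n).
\end{equation}
\end{proposition}

\begin{proof}
Write $Y=|X|_p$. Since $\beta_1$ is a fixed finite set, Proposition~\ref{shape} for $n=1$ and Lemma~\ref{dyadic}(a) give \eqref{moment}. We may therefore replace $Z$ by $\max(Z,2^{-n}Y)$ in Proposition~\ref{shape}. Let
\[
\alpha=\{0\}\cup\{2^{1-k}yf:\ y\in\Gamma,\ 0\le k\le n+1,\ f\in\beta_n\}.
\]
If $Y\le\max(Z,2\dist(Y,\Gamma))$, use the codeword $0$. Otherwise some $y\in\Gamma$ satisfies $Y/2<y<3Y/2$, and then $2^{-n-1}y<Z<2y$. So one of the numbers $\lambda=2^{1-k}y$, $0\le k\le n+1$, lies in $(Z,2Z]$. In both situations $\dist(X,\alpha)\le CZ+2\dist(Y,\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainstar}: upper bounds]
Let $Y=|X|_p$, $\varepsilon=R(1/n)$ and $\Gamma=\{k\varepsilon:0\le k\le2^n\}$. Then $\dist(Y,\Gamma)\le\varepsilon+Y\one_{\{Y>2^n\varepsilon\}}$. Since $r<\rho$, \eqref{moment} gives
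\[
\E Y^r\one_{\{Y>2^n\varepsilon\}}\le(2^n\varepsilon)^{r-\rho}\,\E Y^\rho\le C2^{-n(\rho-r)}n^{\rho/\kappa}\varepsilon^r\le C\varepsilon^r.
\]
Proposition~\ref{gain} thus provides a codebook of size at most $e^{C_1n}$ with error at most $CR(1/n)$. If $\log N\ge C_1$, take for $n$ the largest power of $2$ not exceeding $(\log N)/C_1$. Otherwise use the codebook $\{0\}$ and \eqref{moment}. Lemma~\ref{dyadic}(a) concludes the proof.
\end{proof}

\subsection{The lower bound}

Let $\chi=\one_{[-1/2,1/2)}$ if $\rho\le1$, and $\chi(t)=(1-2|t|)_+$ if $\rho>1$. The building blocks are the bumps
\[
\chi_j(t)=2^{j/\rho}\varphi_j\,\chi(2^{j+3}t),\qquad t\in\mathbb R.
\]
With norms taken on $\mathbb R$, scaling gives
\begin{equation}\label{bump}
|\chi_j|_p\asymp a_j,\qquad|\chi_j|_\rho\le\varphi_j,\qquad
|\chi_j(\cdot+h)-\chi_j|_\rho^\kappa\le C\varphi_j^\kappa\min(1,2^jh).
\end{equation}
Call a set $\Lambda$ of levels \emph{$C_0$-sparse} if
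\begin{equation}\label{sparse}
\sum_{j\in\Lambda}\varphi_j^\kappa\min(1,2^jh)\le C_0\,\varphi(h)^\kappa,\qquad 0<h\le1.
\end{equation}
By \eqref{mod}, a single level is $1$-sparse. The next lemma extracts a sparse set that dominates the sequence $(a_j)$. It plays the role of Oskolkov's lacunary discretization of a modulus of continuity \cite{Osk}.

\begin{lemma}\label{peaks}
In ranges (II) and (III), let $\eta=\frac12\min(\theta,1/\kappa-\theta)>0$. For each integer $J'>J$ there is a $C$-sparse set $\Lambda\subset(J,J']$ such that
\begin{equation}\label{dom}
a_i\le\max_{j\in\Lambda}2^{-\eta|i-j|}a_j,\qquad J<i\le J'.
\end{equation}
\end{lemma}

\begin{proof}
All indices lie in $(J,J']$. Let $\Lambda$ be the set of $j$ such that $a_k\le2^{\eta|k-j|}a_j$ for all $k$. Given $i$, any $j$ that maximizes $2^{-\eta|i-j|}a_j$ belongs to $\Lambda$, by the triangle inequality. This proves \eqref{dom}.

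If $i<j$ are both in $\Lambda$, then $|\log_2(a_i/a_j)|\le\eta(j-i)$. Hence
\[
\varphi_j\le2^{-\eta(j-i)}\varphi_i,\qquad 2^{i/\kappa}\varphi_i\le2^{-\eta(j-i)}\,2^{j/\kappa}\varphi_j.
\]
So in \eqref{sparse}, the sum over $2^jh\ge1$ is at most $C$ times its first term, and the remaining sum is at most $C$ times its last term. Each term is at most $\varphi(h)^\kappa$ by \eqref{mod}.
\end{proof}

\begin{lemma}\label{hard}
Let $\Lambda\subset(J,\infty)$ be finite, nonempty and $C_0$-sparse. Partition it into nonempty blocks $B$, which must be singletons if $p<\infty$. For each block choose an integer $d_B$ with $1\le d_B\le\min B-J$, and let $m_B=\lceil n/d_B\rceil$. Then there are a process $X$ and a constant $c_0=c_0(\rho,C_0)>0$ such that $c_0X\in\K_\rho(\varphi)$ and
\[
e_{N,r}(X,L^p)^\rho\ge c\sum_Bm_B^{-\gamma}\Bigl(\sum_{j\in B}a_j\Bigr)^\rho
\qquad\text{whenever }2N\le2^{n/2}.
\]
Suppose in addition that $\rho\le1$, that all blocks are singletons with $d_B=1$, and that $2^j\varphi_j^\rho\le2n\varphi_0^\rho$ on $\Lambda$. Then we can take $c_0X\in\K^*_\rho(\varphi)$.
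\end{lemma}

\begin{proof}
\textsc{Step 1} (Construction). Put
\[
G_B=\sum_{j\in B}\chi_j,\qquad\varepsilon^\rho=\sum_Bm_B^{-\gamma}|G_B|_p^\rho,\qquad
\pi_B=\varepsilon^{-\rho}m_B^{-\gamma}|G_B|_p^\rho.
\]
We have $|G_B|_p\asymp\sum_{j\in B}a_j$. For $p<\infty$ this is \eqref{bump}. For $p=\infty$ it holds because every $\chi_j$ attains its maximum at $0$.

Fix $B$, and write $m=m_B$, $Q=2^{d_B+3}$ and $\tau=2^{-\min B-3}$. Then $G_B$ vanishes outside $[-\tau/2,\tau/2)$, and $mQ\tau\le n2^{d_B-\min B}\le1$. For a word $\sigma\in\{0,\dots,Q-1\}^m$, let $F_{B,\sigma}$ be the $1$-periodic function given on $[0,1)$ by
\[
F_{B,\sigma}(t)=(\pi_Bm)^{-1/\rho}\sum_{k=0}^{m-1}G_B\bigl(t-(kQ+\sigma_k+\tfrac12)\tau\bigr).
\]
Thus one cell of length $\tau$ is occupied in each of $m$ consecutive groups of $Q$ cells. By the choice of $\pi_B$, each of the $m$ summands, with its prefactor, has $L^p$-norm $m^{-1/p}\varepsilon$.

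Draw $B$ with probability $\pi_B$, and then $\sigma$ uniformly. Let $U$ be independent of them and uniform on $[0,1)$. Set
\[
X_t=F_{B,\sigma}(t+U).
\]

\textsc{Step 2} (Regularity). At most two translates of $G_B$ contribute to any increment of $F_{B,\sigma}$. Integrating over $U$ therefore gives
\[
\E|X_{t+h}-X_t|^\rho\le2^\rho\sum_B|G_B(\cdot+h)-G_B|_\rho^\rho
\le C\sum_B\Bigl(\sum_{j\in B}\varphi_j^\kappa\min(1,2^jh)\Bigr)^{\rho/\kappa}.
\]
Since $\rho/\kappa\ge1$, \eqref{sparse} bounds this by $CC_0^{\rho/\kappa}\varphi(h)^\rho$. In the same way, $\E|X_0|^\rho=\sum_B|G_B|_\rho^\rho\le C_0^{\rho/\kappa}\varphi(1)^\rho$.

Under the additional assumptions, $F_{\{j\},\sigma}$ is c\`adl\`ag and takes two values $0$ and $H_j$, where $\pi_{\{j\}}H_j^\rho=2^j\varphi_j^\rho/n$. It has at most $2n$ jumps per period, all within an interval of length $2n2^{-j}$. The probability that $(t+U,t+U+h]$ contains a jump is at most
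\[
\min(2nh,\,2n2^{-j}+h)\le2n2^{-j}\min(1,2^jh)+h.
\]
Consequently,
\[
\E\sup_{t\le s\le(t+h)\wedge1}|X_s-X_t|^\rho\le2C_0\varphi(h)^\rho+\frac hn\sum_{j\in\Lambda}2^j\varphi_j^\rho.
\]
Applying \eqref{sparse} at the point $2^{-\max\Lambda}$ shows that the last sum is at most $2C_0n\varphi_0^\rho$. Since $h\varphi_0^\rho\le\varphi(h)^\rho$, the right side is at most $4C_0\varphi(h)^\rho$.

\smallskip
\textsc{Step 3} (Quantization error). Condition on $B$ and $U$. If two words differ in at least $m/2$ letters, the difference of their paths consists of at least $m$ bumps with disjoint supports. Its $L^p$-norm is then at least $\varepsilon$.

Let $K$ be the constant in the quasi-triangle inequality of $L^p$. Two words whose paths lie in the same ball of radius $\varepsilon/(3K)$ must agree in more than $m/2$ letters. Such a ball therefore has conditional probability at most
\[
2^mQ^{-m/2}\le2^{-md_B/2}\le2^{-n/2}.
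\]
So $N$ such balls have total probability at most $1/2$, and $e_{N,r}(X,L^p)\ge2^{-1/r}\varepsilon/(3K)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainstar}: lower bounds]
Let $\mathcal E=\sup_{X\in\K}e_{N,r}(X,L^p)$, and let $n=2^J$ be the smallest power of $2$ with $2N\le2^{n/2}$. Then $n\asymp\log N$. By Lemma~\ref{dyadic}(a), it suffices to prove $\mathcal E\ge cR(1/n)$.

\smallskip
\textsc{Case 1} ($p\le\rho$). Apply Lemma~\ref{hard} with $\Lambda=\{J+1\}$ and $d_B=1$. In both the plain and the starred case it gives $\mathcal E^\rho\ge cn^{-\gamma}a_{J+1}^\rho\ge c\varphi_J^\rho$.

\smallskip
\textsc{Case 2} ($\rho<p<\infty$). Take a finite $J'\in(J,J^*]$ and the set $\Lambda$ of Lemma~\ref{peaks}. Choose $d_{\{j\}}=j-J$ in the plain case and $d_{\{j\}}=1$ in the starred case. Then $m_{\{j\}}\le2/w_j$, so Lemma~\ref{hard} gives $\mathcal E^\rho\ge c\sum_{j\in\Lambda}w_j^\gamma a_j^\rho$. Since $w_i\le(1+|i-j|)w_j$, \eqref{dom} yields
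\[
\sum_{J<i\le J'}w_i^\gamma a_i^\rho
\le\sum_{j\in\Lambda}w_j^\gamma a_j^\rho\sum_{k\in\mathbb Z}(1+|k|)^\gamma2^{-\eta\rho|k|}\le C\mathcal E^\rho.
\]
Let $J'$ increase to $J^*$ and use Lemma~\ref{dyadic}(b).

\smallskip
\textsc{Case 3} ($p=\infty$, $\rho>1$). Take $J'>J$ and the set $\Lambda$ of Lemma~\ref{peaks}. Define
\[
B_l=\{j\in\Lambda:2^l\le j-J<2^{l+1}\}\quad(0\le l<J),\qquad B_J=\{j\in\Lambda:j-J\ge n\},
\]
and $b_l=\sum_{j\in B_l}a_j$. Apply Lemma~\ref{hard} to the nonempty blocks, with $d_{B_l}=2^l$. This gives
\begin{equation}\label{blocks}
\mathcal E^\rho\ge\frac cn\sum_{l=0}^J2^lb_l^\rho.
\end{equation}
Let $A'_k=\sum_{k\le i\le J'}a_i$. For $0\le s\le J$, \eqref{dom} gives
\[
A'_{J+2^s}\le C\sum_{j\in\Lambda}a_j2^{-\eta(J+2^s-j)_+}\le C\sum_{l=0}^Jb_l\min(1,2^{l-s}).
\]
For the second inequality, note that $J+2^s-j>2^{s-1}$ when $j\in B_l$ and $l\le s-2$, and that $2^{-\eta2^{s-1}}\le C2^{-s}$.

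Thus the sequence $(2^{s/\rho}A'_{J+2^s})_s$ is bounded by the convolution of $(2^{l/\rho}b_l)_l$ with the kernel $k\mapsto C2^{k/\rho}\min(1,2^{-k})$. This kernel is summable over $\mathbb Z$ because $\rho>1$. By monotonicity of $A'$ and Young's inequality,
\[
\sum_{i=1}^n(A'_{J+i})^\rho\le\sum_{s=0}^J2^s(A'_{J+2^s})^\rho\le C\sum_{l=0}^J2^lb_l^\rho.
\]
Combine this with \eqref{blocks}, let $J'\to\infty$ and use Lemma~\ref{dyadic}(c).

\smallskip
\textsc{Case 4} ($p=\infty$, $\rho\le1$). For $j\ge0$ let $X_t=\sum_{k\in\mathbb Z}\chi_j(t+U-k)$, with $U$ uniform on $[0,1)$. By \eqref{bump} and \eqref{mod}, $cX\in\K_\rho(\varphi)$. Distinct values of $U$ give paths at $L^\infty$-distance $2^{j/\rho}\varphi_j$. Hence $e_{N,r}(X,L^\infty)\ge2^{j/\rho}\varphi_j/2$ for every $N$. Letting $j\to\infty$ settles the plain case. For $j=0$, an interval of length $h$ contains a jump with probability at most $2h$. So $cX\in\K^*_\rho(\varphi)$, which settles the starred case.
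\end{proof}

\section{Applications and examples}\label{sec:appl}

\subsection{The rate $\varphi(1/\log N)$}

\begin{corollary}\label{cor}
Let $\varphi:(0,1]\to(0,\infty)$ be nondecreasing with $\varphi(0+)=0$. Let $X$ be a bimeasurable process, not constant in time, which satisfies \eqref{reg} and $X_0\in L^\rho(\Prob)$. Assume either that $p\le\rho$, or that for some $b>1/\rho-1/p$ and $D<\infty$,
\begin{equation}\label{potter}
\varphi(st)\le Ds^b\varphi(t),\qquad s,t\in(0,1].
\end{equation}
Then $e_{N,r}(X,L^p)=O(\varphi(1/\log N))$ for every $r<\rho$.
\end{corollary}

\begin{proof}
Condition \eqref{potter} passes to $\varphi_*$. Replacing $\varphi$ by a multiple of $\varphi_*$, we may assume that $\varphi$ is a $\rho$-modulus and that $X\in\K_\rho(\varphi)$. Range (I) is then immediate from Theorem~\ref{main}. In range (IV), \eqref{potter} contradicts \eqref{mod}. In the other two ranges, \eqref{potter} gives
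\[
\Psi(\delta2^{-u/\delta})=O\bigl(\delta^{-\theta}\varphi(\delta)\,2^{-(b-\theta)u/\delta}\bigr),
\]
uniformly in $u$. Integrating the $\rho$th power against $u^{\gamma-1}du$ yields $\Phi=O(\varphi)$.
\end{proof}

By Potter's bounds, \eqref{potter} holds when $\varphi$ varies regularly with index larger than $1/\rho-1/p$. This removes the extra factor from \eqref{old}.

For a slowly varying example, let $\varphi(t)=(\log(e/t))^{-\nu}$ and $p<\rho$. The bound of \cite{LP08} is $(\log\log N)^{1/(r\wedge1)-\nu}$ and requires $\nu>1/(r\wedge1)$. The exact universal rate is $(\log\log N)^{-\nu}$, for every $\nu>0$.

\subsection{The critical index}

In range (II) or (III), let $\varphi(t)\approx t^\theta(\log(e/t))^{-\nu}$ and put $s=\nu-1/q$. If $s\le0$, the worst-case error is infinite. If $s>0$, then $\Psi(\delta)\approx(\log(e/\delta))^{-s}$, so
\[
\Phi(1/x)^\rho\approx\int_0^1(\log x+xu)^{-s\rho}\,u^{\theta\rho-1}\,du\qquad\text{as }x\to\infty.
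\]
Splitting the integral at $u=(\log x)/x$, we obtain
\[
\sup_{X\in\K_\rho(\varphi)}e_{N,r}(X,L^p)\approx
\begin{cases}
(\log N)^{-s},&0<s<\theta,\\
(\log N)^{-\theta}(\log\log N)^{1/\rho},&s=\theta,\\
(\log N)^{-\theta}(\log\log N)^{\theta-s},&s>\theta.
\end{cases}
\]
All three rates are slower than $\varphi(1/\log N)$. So the strict inequality on $b$ in Corollary~\ref{cor} is needed.

Condition \eqref{regmax} leads to a different transition. For $\rho\le1$, $\rho<p<\infty$ and $\varphi(t)=t^b$ with $0<b\le1/\rho$, Theorem~\ref{mainstar} gives
\[
\sup_{X\in\K^*_\rho(\varphi)}e_{N,r}(X,L^p)\approx
\begin{cases}
(\log N)^{-b},&b>\theta,\\
(\log N)^{-b}(\log\log N)^{1/\rho},&b=\theta,\\
(\log N)^{-b\rho/(p(1-b\rho))},&b<\theta.
\end{cases}
\]

\subsection{It\^o processes}

Let $dX_t=G_t\,dt+H_t\cdot dW_t$, where $W$ is a Brownian motion and $G,H$ are progressively measurable. Assume that, for some $\rho\ge2$,
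\[
\E|X_0|^\rho+\sup_t\E\bigl(|G_t|^\rho+|H_t|^\rho\bigr)<\infty.
\]
The Burkholder--Davis--Gundy and Minkowski inequalities give \eqref{reg} with $\varphi$ a multiple of $\sqrt t$. By Corollary~\ref{cor},
\[
e_{N,r}(X,L^p)=O\bigl((\log N)^{-1/2}\bigr),\qquad r<\rho,\quad p\le\infty,\quad(\rho,p)\ne(2,\infty).
\]
This was proved in \cite{LP08} for $p<\rho$. For $p=\infty$, He and Yuan \cite{HY} assume that the essential supremum in time of the coefficients lies in $L^\rho(\Prob)$, for some $\rho>1$. They also show by an example that the rate can fail under the present hypothesis when $(\rho,p)=(2,\infty)$. That pair is therefore the only exception.

\subsection{Self-similar processes with stationary increments}

Let $X$ be bimeasurable and $H$-self-similar with stationary increments, $H>0$. Suppose that $X_1$ has all moments of order less than $\alpha$, as is the case for an $\alpha$-stable process. Then $\|X_t-X_s\|_\rho=\|X_1\|_\rho|t-s|^H$ for $\rho<\alpha$. Taking $\rho$ close to $\alpha$ gives
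\[
e_{N,r}(X,L^p)=O\bigl((\log N)^{-H}\bigr)\qquad\text{if }r<\alpha\text{ and }H>1/\alpha-1/p.
\]
This covers linear fractional stable motion with $H>1/\alpha$ in the supremum norm. For strictly stable L\'evy processes it covers every finite $p$, in agreement with \cite{AD}.

\section{Further results}\label{sec:further}

We return to a $\rho$-modulus $\varphi$ and to the notation $(\K,R)$.

\subsection{Rates for individual processes}

The processes of Lemma~\ref{hard} depend on $N$. The next result shows that this does not affect the optimal rate.

\begin{proposition}\label{single}
Let $r<\rho$.

\textup{(a)} A positive sequence $(\varepsilon_N)$ satisfies $e_{N,r}(X,L^p)=O(\varepsilon_N)$ for every $X\in\K$ if and only if $R(1/\log N)=O(\varepsilon_N)$. If $R\equiv\infty$, some $X\in\K$ has infinite error for every $N$.

\textup{(b)} If $\varphi$ varies regularly with index $b\in[0,1/\kappa)$, some $X\in\K$ satisfies
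\[
\inf_{N\ge3}\frac{e_{N,r}(X,L^p)}{\varphi(1/\log N)}>0.
\]
\end{proposition}

\begin{proof}
(a) Sufficiency is the upper bound. Conversely, suppose that $R(1/\log N)/\varepsilon_N$ is unbounded. The lower bound provides $N_k\to\infty$ and $X^{(k)}\in\K$ with
\[
e_{N_k,r}(X^{(k)},L^p)\ge k2^{k/r}\varepsilon_{N_k},\qquad k\ge1.
\]
Let $X$ be the mixture which equals $X^{(k)}$ with probability $2^{-k}$. Then $X\in\K$ and $e_{N_k,r}(X,L^p)\ge k\varepsilon_{N_k}$. If $R\equiv\infty$, apply this with $\varepsilon_N=1$ and recall that the error is nonincreasing in $N$.

(b) Here constants may depend on $\varphi$. For $j\ge1$, apply Lemma~\ref{hard} with $J=j-1$, $\Lambda=\{j\}$ and the modulus $h\mapsto\varphi_j\min(1,2^jh)^{1/\kappa}$. It yields a process $X^{(j)}$, bounded by $2^{1/\rho}\varphi_j$, whose error is at least $c\varphi_j$ when $2^j\ge4\log_2(2N)$.

For $k\ge0$ let $j_k=\max\{j\ge1:\varphi_j\ge2^{-k}\varphi_1\}$, so that $\varphi_{j_k}\asymp2^{-k}\varphi_1$. The set $\Lambda=\{j_k:k\ge0\}$ is sparse. Indeed, the terms of \eqref{sparse} with $2^jh\ge1$ are controlled by this geometric decay. The other terms are controlled because the ratio of consecutive terms of $2^j\varphi_j^\kappa$ tends to $2^{1-b\kappa}>1$.

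Take the $X^{(j)}$ independent and put $X=\sum_{j\in\Lambda}X^{(j)}$. The series converges uniformly, and sparseness gives $cX\in\K$. Conditioning on the other summands shows that the error of $X$ is at least that of each summand. Finally, for each $j\ge1$ there is $k$ with $j_k\ge j$ and $\varphi_{j_k}\ge\varphi_j/2$. Apply this to the smallest $j$ with $2^j\ge4\log_2(2N)$.
\end{proof}

\subsection{The endpoint $r=\rho$}

\begin{theorem}\label{end}
Assume $R(1)<\infty$, let $X\in\K$ and put $Y=|X|_p$. Then
\[
e_{N,\rho}(X,L^p)=O\bigl(R(1/\log N)\bigr)
\quad\Longleftrightarrow\quad
e_{N,\rho}(Y,\mathbb R)=O\bigl(R(1/\log N)\bigr).
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{gain} with $r=\rho$, with $\card\Gamma\le\sqrt N$, and with $n$ the largest power of $2$ such that $e^{Cn}\le\sqrt N$. For large $N$ this gives
\[
e_{N,\rho}(X,L^p)\le CR(1/\log N)+Ce_{[\sqrt N],\rho}(Y,\mathbb R).
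\]

Conversely, let $\alpha$ be a codebook of size at most $N$, and let $K$ be the quasi-triangle constant of $L^p$. Put
\[
\Gamma=\{2K|a|_p\,k/N:\ a\in\alpha,\ 0\le k<N\}.
\]
If $Y\le2K\dist(X,\alpha)$, approximate $Y$ by $0\in\Gamma$. Otherwise a nearest codeword $a$ satisfies $Y\le2K|a|_p$ and $|a|_p\le2KY$, so $\dist(Y,\Gamma)\le4K^2Y/N$. By \eqref{moment},
\[
e_{N^2,\rho}(Y,\mathbb R)\le Ce_{N,\rho}(X,L^p)+CR(1)/N.
\]
The equivalence follows from these two inequalities and Lemma~\ref{dyadic}(a).
\end{proof}

\begin{remarks}
The scalar condition holds if $Y\in L^{\rho+\varepsilon}(\Prob)$ for some $\varepsilon>0$. Indeed, Pierce's lemma \cite[Lemma 1]{LP08} then gives $e_{N,\rho}(Y,\mathbb R)=O(1/N)$.

Without such a condition there is no universal rate at $r=\rho$. Let $(\pi_k)_{k\ge1}$ be a nonincreasing probability sequence. Take $X_t\equiv\varphi(1)\xi$, where $\Prob(\xi=4^k)=4^{-k\rho}\pi_k$ and $\xi=0$ otherwise. Then $X\in\K$. A set of $N$ points meets at most $N$ of the disjoint intervals $(4^k/2,\,3\cdot4^k/2)$, so
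\[
e_{N,\rho}(\xi,\mathbb R)^\rho\ge2^{-\rho}\sum_{k>N}\pi_k.
\]
This can tend to zero arbitrarily slowly. By the last inequality in the proof above, so can $e_{N,\rho}(X,L^p)$.
\end{remarks}

\end{document}
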